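\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
{\LARGE{\bf Classification and Instability of the Complex PT-Invariant Periodic Solutions of Scalar Field Equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}
{\bf Abstract:}

We classify the complex periodic solutions of $\phi_{xx}=V'(\phi)$ for every entire potential $V$, which includes the $\phi^4$, $\phi^6$, higher-order and (double) sine-Gordon models. For a real polynomial $V$ we find the largest possible number of PT-invariant periodic families at a given energy, and show that every such $V$ attains it. We then prove that, for every entire $V$, all nonconstant complex periodic solutions are linearly and nonlinearly unstable under perturbations of twice their period. The factor two cannot be removed.

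\section{Introduction}

Interest in parity-time (PT) symmetry \cite{ben} has led to a search for complex solutions of real nonlinear equations. A natural setting is the field equation
\be\label{kg}
\phi_{tt}-\phi_{xx}+V'(\phi)=0\,,
\ee
whose static solutions obey
\be\label{ode}
\phi_{xx}=V'(\phi)\,,\qquad \phi_x^2=P(\phi)\equiv 2V(\phi)+2E\,.
\ee
We call the constant $E$ the energy. A solution is PT-invariant with eigenvalue $\pm1$ if $\overline{\phi(-x)}=\pm\phi(x)$. Khare and Saxena found such solutions in many models and showed that their hyperbolic kinks are linearly stable \cite{ks1,ks2}. Cen and Fring explained the hyperbolic solutions as imaginary translates of real ones \cite{fri}.

In \cite{ks} (see also \cite{sck}) Khare and Saxena obtained six more periodic solutions of the $\phi^4$ equation $\phi_{xx}=a\phi+b\phi^3$. A typical one is
\be\label{typ}
\phi=\frac{B\,\cn(\beta x,m)\,\dn(\beta x,m)\pm iA\,\sn(\beta x,m)}{1-|D|\,\sn^2(\beta x,m)}\,,\qquad m<|D|<1\,.
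\ee
They asked where these solutions come from, whether other models have analogues, and whether any of them is stable.

The purpose of this paper is to answer these questions for whole classes of potentials. No elliptic ansatz is available in that generality, so we work with the continuation of a solution to complex $x$. The main results are a sharp count of the PT-invariant periodic families of every polynomial model (Theorem 3) and the instability of every nonconstant complex periodic solution of every entire model (Theorem 4).

Several earlier ideas enter. In complex classical mechanics, closed PT-symmetric orbits and the ``central orbits'' which they surround have been studied in examples, largely numerically \cite{bcdm,bhh,abm}. For polynomial $V$, Theorem 1 reflects the known structure of ring domains of quadratic differentials \cite{str}. The argument for Theorem 3(a) is the one used for perpendicular billiard orbits \cite{bos}, and monomial potentials have been treated by polygon maps in \cite{gs}. For real periodic solutions the instability is classical \cite{jmmp}. Its proof uses Sturm oscillation theory, which fails for complex potentials. Complex Hill operators can have nonreal spectrum \cite{shin}, but they can also have spectrum $[0,\infty)$ \cite{gas}. We replace Sturm theory by a Borg--Marchenko uniqueness argument \cite{benn,bpw}.

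The paper is arranged as follows. Sec.~2 gives the classification and applies it to $\phi^4$. Sec.~3 treats general polynomial models. Sec.~4 proves instability, and Sec.~5 shows that doubling the period is sometimes necessary. Sec.~6 lists some open problems.

\section{Origin of the Complex Periodic Solutions}

In this section $V$ is entire. ``Periodic'' always means that $\phi$ itself is periodic and nonconstant, and $T$ denotes its least period.

\subsection{Families of Periodic Solutions}

A periodic solution extends holomorphically to a maximal open horizontal strip $S$ containing the real axis. Its {\it family} consists of the solutions $\phi(\pm x+x_0)$ with $x_0\in S$. They all have the same $E$ and $T$.

Two kinds of solution are special. A {\it brake orbit} is a periodic solution whose derivative vanishes at some real $x_1$. By uniqueness it is even about every zero of $\phi_x$, so the real zeros form the set $x_1+(T/2)\mathbb Z$. The {\it turning points} $\phi(x_1)$ and $\phi(x_1+T/2)$ are distinct, since otherwise $T/2$ would be a period. They are simple roots of $P$, since otherwise $\phi$ would be constant.

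A {\it loop} is a solution
\be\label{loop}
\phi=F(e^{ikx})\,,\qquad k=2\pi/T\,,
\ee
with $F$ holomorphic on the closed unit disc and $F'(0)\ne0$. Substitution in (\ref{ode}) shows that $\phi_*=F(0)$ satisfies
\be\label{eq}
V'(\phi_*)=0\,,\qquad V''(\phi_*)=-k^2<0\,.
\ee
Conversely, each such $\phi_*$ carries exactly one family of loops. Indeed, at $E=-V(\phi_*)$ the function $w=\exp(ik\int d\phi/\sqrt P)$, with $\sqrt P\simeq ik(\phi-\phi_*)$, is a local coordinate at $\phi_*$. It is fixed up to a constant factor, and $F$ must be its inverse.

{\bf Theorem 1:} {\it Every family contains either a brake orbit or a loop. The brake orbit is unique up to a real translation.}

{\bf Proof:} We first note that $\phi$ is one-to-one modulo $T$ on any horizontal line or strip in $S$ on which $\phi_x\neq0$. Suppose that $\phi(x_1)=\phi(x_2)$ there. Then $\phi_x(x_1)=\pm\phi_x(x_2)$ by (\ref{ode}). The minus sign gives $\phi(x_1+x_2-x)=\phi(x)$, so that $\phi_x$ vanishes at the midpoint, which is excluded. The plus sign makes $x_2-x_1$ a period. A nonreal period would force $S=\mathbb C$ and make $\phi$ entire and doubly periodic, hence constant. So $x_2-x_1\in T\mathbb Z$.

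If $\phi$ is not itself a brake orbit, $\phi(\mathbb R)$ is therefore a Jordan curve. After replacing $x$ by $-x$ if necessary, it is positively oriented. Let $y_*\in(0,\infty]$ be maximal such that the strip $0\le\im x<y_*$ lies in $S$ and contains no zero of $\phi_x$. The image of $0<\im x<y_*$ is connected and, by injectivity, misses the Jordan curve. It contains points just inside the curve, because $i\phi_x$ is an inward normal. Hence it lies inside the curve. Thus $\phi$, and by (\ref{ode}) also $\phi_x$, is bounded on this strip.

If $y_*<\infty$, the local existence theorem for (\ref{ode}) applies with a uniform radius and continues $\phi$ beyond $\im x=y_*$. By maximality and periodicity, $\phi_x$ has a zero on this line. So $\phi(x+iy_*)$ is a brake orbit.

If $y_*=\infty$, then $\phi=F(e^{ikx})$ with $F$ bounded and one-to-one on the punctured disc. The singularity at $0$ is removable and $F'(0)\neq0$, so $\phi$ is a loop.

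Finally, $S$ and $\phi$ are symmetric about each zero of $\phi_x$. Zeros on two different horizontal lines would give a nonreal period. A zero of $\phi_x$ in the strip of a loop would make $\phi$ entire and bounded. Both are impossible. $\Box$

\subsection{The PT-Invariant Families}

Now let $V$ be real on the real axis. It suffices to treat PT-eigenvalue $+1$, and ``PT-invariant'' will have this meaning from here on. For even $V$, eigenvalue $-1$ reduces to it through the connection used in \cite{ks}:
\be\label{conn}
\phi\to i\phi\,,\qquad V(\phi)\to-V(i\phi)\,,\qquad E\to-E\,.
\ee
A solution is PT-invariant exactly when $\phi(0)$ is real and $\phi_x(0)$ is imaginary. Its energy is then real. Since $\overline{\phi(-\bar x)}=\phi(x)$ in $S$, imaginary translations preserve PT-invariance.

{\bf Theorem 2:} {\it A family contains a PT-invariant solution if and only if it contains one of the following:

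(A) a real periodic solution;

(B) a brake orbit with nonreal turning points $z$ and $\bar z$;

(C) a loop around a real equilibrium.}

{\bf Proof:} Let $\phi$ be PT-invariant. If it leads to a loop in the proof of Theorem 1, then $F$ has real Taylor coefficients, which gives (C). Otherwise we obtain a PT-invariant brake orbit $\phi_0$. The set $x_1+(T/2)\mathbb Z$ is then symmetric about $0$, so we may take $x_1=0$ or $x_1=T/4$. If $x_1=0$, then $\phi_0$ is even and PT-invariant, hence real. If $x_1=T/4$, the distinct turning points $\phi_0(\pm T/4)$ are complex conjugates.

Conversely, in case (A) we put the origin at a turning point. In case (C) we choose $F'(0)$ real. In case (B) we put the turning points at $\pm T/4$. Then $\overline{\phi_0(-x)}$ and $\phi_0(x)$ have the same data at $x=T/4$, so they coincide. $\Box$

\subsection{The $\phi^4$ Solutions}

Let $K=K(m)$, $K'=K(1-m)$ and $\kappa=K+iy$, with $0<|y|<K'$. Then $\sn\,\kappa$ and $\dn\,\kappa$ are real, $\cn\,\kappa$ is imaginary, and
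\be
|D|\equiv m\,\sn^2\kappa=m/\dn^2(y,1-m)
\ee
takes every value in $(m,1)$. Writing $\sn,\cn,\dn$ for the functions of $\beta x$, the addition formulas \cite{as} give
\begin{align}
(1-|D|\,\sn^2)\,\sn(\beta x+\kappa)&=\sn\,\kappa\;\cn\,\dn+\cn\,\kappa\,\dn\,\kappa\;\sn\,,\\
(1-|D|\,\sn^2)\,\cn(\beta x+\kappa)&=\cn\,\kappa\;\cn-\sn\,\kappa\,\dn\,\kappa\;\sn\,\dn\,,\\
(1-|D|\,\sn^2)\,\dn(\beta x+\kappa)&=\dn\,\kappa\;\dn-m\,\sn\,\kappa\,\cn\,\kappa\;\sn\,\cn\,.
\end{align}
With the usual amplitudes, these three translates and their multiples by $i$ are the six solutions of \cite{ks}. The first is (\ref{typ}). Thus the six solutions do arise by translation, once the real quarter period $K$, which was not included in \cite{ks}, is added to the shift.

Theorem 2 also completes the list for $\phi^4$. In case (B), either $z$ is imaginary, and then so is the whole brake orbit, or $P$ has four distinct roots $\pm z,\pm\bar z$. The latter case requires $b<0$, because $P$ must be negative somewhere on the real axis. After rescaling it is the solution $\pm(\dn+i\sqrt m\,\sn)$ of Sec.~5. The PT-invariant periodic solutions of $\phi^4$ are therefore translates of real solutions, of imaginary solutions, of this solution, or of loops.

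\section{PT-Invariant Solutions of $\phi^6$ and Higher-Order Models}

Let $V$ be a real polynomial of degree $d\ge3$ with leading coefficient $g$. Define
\be
N=d/2\ \ \text{if $d$ is even and $g<0$}\,,\qquad N=\lfloor (d-1)/2\rfloor\ \ \text{otherwise}\,.
\ee

{\bf Theorem 3:} {\it (a) A PT-invariant solution which exists for all real $x$ is periodic or tends to equilibria as $x\to\pm\infty$. If $P$ has only simple roots, the PT-invariant solution with $\phi(0)=r$ is periodic for all real $r$ with $P(r)<0$, with at most $(d-2)/2$ exceptions.

(b) At each real $E$, at most $N$ families contain a PT-invariant solution.

(c) For every such $V$ and all sufficiently negative $E$ there are exactly $N$ such families, all of type (B). They are labelled by the roots $\zeta$ of $\sigma\zeta^d=1$ with $\im\zeta>0$, where $\sigma={\rm sign}\,g$. As $E\to-\infty$ their turning points and periods obey}
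\be\label{per}
z\sim\rho\,\zeta\,,\qquad T\sim\frac{4I\rho\,\im\zeta}{\sqrt{2|E|}}\,,\qquad
\rho=\left|\frac Eg\right|^{1/d}\,,\qquad I=\int_0^1\frac{ds}{\sqrt{1-s^d}}\,.
\ee

{\bf Proof of (a):} If $\phi_x(0)=0$ the solution is real and the claim is elementary. So let $P(r)<0$. We use two reflection arguments.

(i) If $\phi_x(x_1)=0$ for some $x_1>0$, then $\phi$ is even about both $x_1$ and $-x_1$. Hence it is periodic.

(ii) If at some $x_1>0$ the orbit meets the real axis at a point where $P<0$, then $\phi$ is PT-invariant about both $0$ and $x_1$. Hence $2x_1$ is a period.

Where $\phi_x\ne0$, the orbit is a horizontal trajectory of the quadratic differential $d\phi^2/P(\phi)$ on the Riemann sphere, and $x$ is its length parameter. We need the following facts about meromorphic quadratic differentials on a compact surface \cite[Secs.~6, 7, 10, 11]{str}. A ray of a non-closed trajectory either converges to a zero or pole, or is recurrent, meaning that it returns arbitrarily close to its initial point. A point of order $n\ge-1$ is at finite distance, and exactly $n+2$ rays end there. Poles of higher order are at infinite distance.

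In our case the poles in the finite plane are the roots of $P$, and $\infty$ has order $d-4\geq-1$. Suppose that $\phi$ is global and not periodic. It cannot tend to $\infty$, which would be reached at finite $x$. By (i) it cannot tend to a simple root. It cannot be recurrent either: all trajectories near $r$ cross the real axis, so (ii) would apply. Hence it tends to a multiple root of $P$, which is an equilibrium. PT-invariance gives the limit at $x=-\infty$.

A solution which is not global reaches $\infty$ in both directions. It uses two of the $d-2$ rays ending there. These two rays are distinct, since otherwise $\phi$ would be even and $\phi_x(0)=0$. Solutions with different $r$ cannot share a ray, by (ii). So at most $(d-2)/2$ values of $r$ are exceptional.

{\bf Proof of (b):} A family of type (A) or (B) uses two simple roots of $P$, and a family of type (C) uses one double root. Each of these roots determines its family. Hence there are at most $\lfloor d/2\rfloor$ families.

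Now let $d$ be even and $g>0$. If any family exists, then $P(\phi(0))\le0$, so $P$ has a largest real root, and $P>0$ to its right. If this root is simple, the solution starting there at rest escapes to $+\infty$. If it is multiple, then $V''\ge0$ there, contrary to (\ref{eq}). So this root is never used, and there are at most $\lfloor(d-1)/2\rfloor$ families.

{\bf Proof of (c):} Put $\phi=\rho w$ and $x=\rho\tau/\sqrt{2|E|}$. As $E\to-\infty$, the coefficients of the rescaled equation converge to those of
\be\label{lim}
w_{\tau\tau}=\tfrac12\sigma d\,w^{d-1}\,,\qquad w_\tau^2=\sigma w^d-1\,.
\ee
Consider
\be
f(w)=\int_0^w\frac{ds}{\sqrt{1-\sigma s^d}}
\ee
on the plane cut along the $d$ rays $\sigma w^d\ge1$. Take a sector of angle $\pi/d$ with a root $\zeta$ on one edge. By the Schwarz--Christoffel formula, $f$ maps it onto a right triangle with angle $\pi/d$ at $0$ and the right angle at $I\zeta$. By reflection, $f$ maps the cut plane conformally onto a regular $d$-gon whose sides have midpoints $I\zeta$. Also $f(\bar w)=\overline{f(w)}$.

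Let $\im\zeta>0$. By convexity, the open vertical chord from $I\zeta$ to $I\bar\zeta$ lies inside the polygon. Therefore
\be
w(\tau)=f^{-1}(I\zeta-i\tau)\,,\qquad 0<\tau<2I\,\im\zeta\,,
\ee
is the solution of (\ref{lim}) which starts at rest at $\zeta$. Its velocity is nonzero on this interval. At $\tau=I\,\im\zeta$ it crosses the real axis at a right angle, at a point where $\sigma w^d-1<0$.

For large negative $E$, the rescaled $P$ has a simple root near $\zeta$. By continuous dependence, the solution starting there at rest also crosses the real axis where $P<0$, at a nearby value of $\tau$ and without stopping first. It is PT-invariant about the crossing, so by (i) it is a brake orbit of type (B). The crossing occurs after a quarter period, which gives (\ref{per}). There are exactly $N$ roots $\zeta$ with $\im\zeta>0$. They give distinct families by Theorem 1, and by (b) there are no others. $\Box$

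{\bf Example:} Consider the models listed in \cite{ks},
\be
\phi_{xx}=a\phi-b\phi^{2n+1}+c\phi^{4n+1}\,,\qquad n=1,2,3,\dots
\ee
For any real $a,b$ and large negative $E$, there are exactly $2n$ PT-invariant families if $c>0$, and exactly $2n+1$ if $c<0$. By (\ref{conn}), the same numbers hold for PT-eigenvalue $-1$ at large positive $E$. For $c>0$ none of the $\zeta$ is real or imaginary. These families therefore contain no real or purely imaginary solution, in contrast to the six families of Sec.~2.3.

\section{Instability of All Complex Periodic Solutions}

Let $V$ again be any entire function, real or not. Perturbing a periodic solution of (\ref{kg}) by $e^{\mu t}\eta(x)$ gives
\be
L\eta\equiv-\eta_{xx}+W\eta=\lambda\eta\,,\qquad W=V''(\phi)\,,\qquad\mu^2=-\lambda\,.
\ee
Every eigenvalue $\lambda\notin[0,\infty)$ produces a growing mode. Let $\Delta(\lambda)$ be the trace of the monodromy matrix over one period $T$. The $T$-periodic eigenvalues are the roots of $\Delta=2$, and the antiperiodic ones are the roots of $\Delta=-2$. Together they are the $2T$-periodic eigenvalues.

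{\bf Theorem 4:} {\it For every periodic solution $\phi$, the operator $L$ has a $2T$-periodic eigenvalue outside $[0,\infty)$. More precisely:

(a) If the family contains a loop, then $-k^2$ is a $T$-periodic eigenvalue.

(b) If its brake orbit lies on a straight line in the $\phi$-plane, there is a negative $T$-periodic eigenvalue.

(c) In all other cases there is a nonreal $2T$-periodic eigenvalue.

Moreover, there is an $\epsilon>0$ with the following property. Some $2T$-periodic data arbitrarily close to $(\phi,0)$ in $H^1\times L^2$ evolve under (\ref{kg}) to a distance at least $\epsilon$ from every static solution.}

\subsection{Even Hill Potentials}

The following lemma takes the place of Sturm theory. Its first step is the usual splitting for even potentials (see \cite{vel}). Its second step adapts Bennewitz's proof of the Borg--Marchenko theorem \cite{benn}.

{\bf Lemma:} {\it Let $W$ be continuous, complex valued, even and $T$-periodic. If all $2T$-periodic eigenvalues of $L$ are real, then $W$ is real.}

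{\bf Proof:} Put $\ell=T/2$. Let $\chi_1,\chi_2$ solve $L\chi=\lambda\chi$ with data $(1,0)$ and $(0,1)$ at $x=0$. They are even and odd, respectively, and $W$ is also even about $\ell$. If $\chi_j(\ell,\lambda)=0$, then $\chi_j$ is odd about $\ell$, hence $2T$-periodic. So the functions $\chi_j(\ell,\lambda)$, which are entire in $\lambda$ of order $1/2$, have only real zeros.

By Hadamard's theorem, each is a constant times a function which is real on the real axis. The constants are real, because for $\lambda=-p^2\to-\infty$ the two functions are asymptotic to $\cosh p\ell$ and $p^{-1}\sinh p\ell$. Let $\tilde\chi_j(x,\lambda)=\overline{\chi_j(x,\bar\lambda)}$ be the corresponding solutions for $\overline W$. We have shown that $\tilde\chi_j(\ell,\lambda)=\chi_j(\ell,\lambda)$ for all $\lambda$.

The solution $\psi=\chi_2(\ell)\chi_1-\chi_1(\ell)\chi_2$ has data $(0,-1)$ at $x=\ell$. Define $\tilde\psi$ in the same way. For fixed $x\in[0,\ell]$,
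\be
H(\lambda)\equiv\chi_2\tilde\chi_1-\tilde\chi_2\chi_1=\frac{\chi_2\tilde\psi-\tilde\chi_2\psi}{\chi_2(\ell)}\,.
\ee
Write $\lambda=q^2$. On the circles $|q|=(n+\frac12)\pi/\ell$ with $n$ large, the standard Volterra estimates give
\be
|\chi_2|,|\tilde\chi_2|\le\frac{Ce^{|\im q|x}}{|q|}\,,\quad
|\psi|,|\tilde\psi|\le\frac{Ce^{|\im q|(\ell-x)}}{|q|}\,,\quad
|\chi_2(\ell)|\ge\frac{e^{|\im q|\ell}}{C|q|}\,.
\ee
The entire function $H$ is thus $O(1/|q|)$ on these circles, so it vanishes identically.

Now fix $\lambda$. Away from the isolated zeros of the denominators, $\chi_2/\chi_1=\tilde\chi_2/\tilde\chi_1$. Differentiating in $x$ gives $\chi_1^{-2}=\tilde\chi_1^{-2}$, so locally $\tilde\chi_1=\pm\chi_1$. Since $W-\lambda=\chi_{1,xx}/\chi_1$, we obtain $\overline W=W$. $\Box$

\subsection{Linear Instability}

The function $W$ is holomorphic and $T$-periodic in $S$. Monodromy matrices based at different points of $S$ are therefore conjugate. The reflection $x\to-x$ does not change their trace either. So $\Delta$ is the same for all members of a family.

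For a loop, $W(x+iy)\to-k^2$ uniformly as $y\to\infty$. Hence $\Delta=2\cos(T\sqrt{\lambda+k^2})$, as in Gasymov's theorem \cite{gas}. This proves (a).

Otherwise, Theorem 1 allows us to replace $\phi$ by an even brake orbit $\phi_0$. Then $W$ is even, and $L\phi_{0,x}=0$ with $\phi_{0,x}(0)=0$.

We claim that $W$ is real exactly when the orbit is straight. If $W$ is real, $\phi_{0,x}$ is a constant multiple of the real function $\chi_2(x,0)$, so the orbit is straight. Conversely, on a straight orbit $\phi_{0,x}$ is a constant multiple of a real function, so $W=\phi_{0,xxx}/\phi_{0,x}$ is real.

In the straight case $L$ is self-adjoint. Its lowest $T$-periodic eigenvalue is simple and has a nowhere vanishing eigenfunction. Since $\phi_{0,x}$ has zeros, that eigenvalue is negative, which proves (b). In every other case $W$ is even and not real, and the Lemma proves (c).

\subsection{Nonlinear Instability}

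We follow the standard route from linear to nonlinear instability \cite{ss}. Let $X=H^1\times L^2$ on the circle of length $2T$. The perturbation $Y=(\eta,\eta_t)$ obeys
\be
Y_t=MY+\mathcal N(Y)\,,\qquad M(\eta_1,\eta_2)=(\eta_2,-L\eta_1)\,.
\ee
Since $H^1\subset L^\infty$ and $V$ is entire, $\mathcal N$ is Lipschitz on bounded sets, and $\|\mathcal N(Y)\|\le C\|Y\|^2$ for $\|Y\|\le1$.

The operator $M$ is a compact perturbation of the skew-adjoint operator obtained by setting $W=1$. Thus $e^{tM}$ is a compact perturbation of a unitary operator. Its spectrum outside the unit circle consists of isolated eigenvalues, which come from eigenvalues of $M$ \cite[Ch.~IV]{en}. By Sec.~4.2, $M$ therefore has an eigenvalue $\mu$ of largest real part $\gamma>0$, and $\|e^{tM}\|\le Ce^{3\gamma t/2}$ for $t\ge0$.

Let $U=(\eta_0,\mu\eta_0)$ be a unit eigenvector and take $Y(0)=\delta U$. As long as $\|Y(t)\|\le2\delta e^{\gamma t}\le1$, Duhamel's formula gives
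\be
\|Y(t)-\delta e^{\mu t}U\|\le C\int_0^te^{3\gamma(t-s)/2}\,\delta^2e^{2\gamma s}\,ds\le C_1\delta^2e^{2\gamma t}\,.
\ee
Put $\nu=\|\mu\eta_0\|_{L^2}\in(0,1]$ and fix $\epsilon_0\le1/2$ with $C_1\epsilon_0\le\nu/2$. By continuity, for any $\delta<\epsilon_0$ the solution exists and obeys this estimate until $\delta e^{\gamma t}=\epsilon_0$. At that time $\|\eta_t\|_{L^2}\ge\nu\epsilon_0/2$. Every static solution has zero time derivative, so Theorem 4 holds with $\epsilon=\nu\epsilon_0/2$. $\Box$

\section{A $\phi^4$ Solution Which Requires Period Doubling}

By Theorem 4(b), real periodic solutions are already unstable at their own period. We now show that this fails for complex ones. Let $0<m<1$, $\alpha=\frac12-m$, and consider the solution of \cite{ks1}
\be\label{u}
u=\dn(x,m)+i\sqrt m\,\sn(x,m)\,,\qquad u_{xx}=\alpha u-\tfrac12u^3\,.
\ee
The equation follows from $u_x=i\sqrt m\,\cn(x,m)\,u$. We have $T=4K$ and $u=e^{i\vartheta}$, where $\vartheta$ oscillates between $\pm\vartheta_0$ and $\vartheta_0=\arcsin\sqrt m$. This is a brake orbit of type (B), with $z=\sqrt{1-m}+i\sqrt m$.

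{\bf Theorem 5:} {\it For all $m$, the number $-\frac34z^2$ is an antiperiodic eigenvalue, and it gives the growth rate $\frac12\sqrt{3(1-m)}$. For $m$ sufficiently close to $1$, all $T$-periodic eigenvalues lie in $[0,\infty)$.}

{\bf Proof:} We use Hermite's product method \cite{ww}. With $v=u^2$,
\be
W=\alpha-\tfrac32v\,,\qquad v_x^2=-v^3+4\alpha v^2-v\,,\qquad v_{xx}=-\tfrac32v^2+4\alpha v-\tfrac12\,.
\ee
Products of solutions of $L\eta=\lambda\eta$ satisfy $G_{xxx}=4(W-\lambda)G_x+2W_xG$. Direct substitution shows that this equation has the periodic solution
\be
G=\lambda^2+(3\alpha-\tfrac34v)\lambda+\tfrac9{16}(v^2-4\alpha v+1)\,.
\ee
The quantity $4R=2GG_{xx}-G_x^2+4(\lambda-W)G^2$ is constant in $x$ and is a polynomial in $v$. Evaluating it at $v=0$ gives
\be
R(\lambda)=\lambda\,(\lambda^2+2\alpha\lambda+\tfrac34-3\alpha^2)\,(\lambda^2+3\alpha\lambda+\tfrac9{16})\,.
\ee

{\bf The roots of $R$.} The root $0$ has the $T$-periodic eigenfunction $u_x$. The roots $\lambda_\pm=-\alpha\pm\sqrt{4\alpha^2-3/4}$ have the $T$-periodic eigenfunctions $v-\frac23(\lambda_\pm+3\alpha)$. The remaining roots are $-\frac34z^2$ and its conjugate. At $\lambda=-\frac34z^2$ we have $R=0$, so $\sqrt G$ solves $L\eta=\lambda\eta$, and
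\be
G=\tfrac9{16}\,v\,(v-\bar z^2)=\tfrac{9i}8\,e^{i(3\vartheta-\vartheta_0)}\sin(\vartheta+\vartheta_0)\,.
\ee
Since $2\vartheta_0<\pi$, the sine is nonnegative and has one double zero per period. Hence the smooth branch of $\sqrt G$ is antiperiodic. The corresponding exponent is $\mu=\sqrt3\,z/2$, which proves the first claim. PT-invariance gives $\Delta(\bar\lambda)=\overline{\Delta(\lambda)}$, so the conjugate root is also antiperiodic.

{\bf The discriminant.} Write $\Delta=2\cos\theta$. Where $\Delta^2\ne4$, periodicity of $G$ implies $G=\eta_+\eta_-$, with Bloch solutions $\eta_\pm$ of multipliers $e^{\pm i\theta}$. Their Wronskian $\omega=\eta_+\eta_{-,x}-\eta_{+,x}\eta_-$ satisfies $\omega^2=-4R$. Integrating the identity
\be
(\eta_{+,\lambda}\,\eta_{-,x}-\eta_{+,\lambda x}\,\eta_-)_x=\eta_+\eta_-
\ee
over a period gives $TQ=i\theta'\omega$, where $Q$ is the mean of $G$. Consequently
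\be\label{disc}
\theta'=\pm\frac{TQ}{2\sqrt R}\,,\qquad 4R\,\Delta'^2=T^2Q^2(4-\Delta^2)\,.
\ee
Let $e$ be the mean of $v$. The mean of $v_{xx}$ vanishes, so the mean of $v^2$ is $(8\alpha e-1)/3$. Hence
\be
Q=\lambda^2+(3\alpha-\tfrac34e)\lambda+\tfrac38(1-2\alpha e)\,,\qquad e=2h-1\,,
\ee
where $h\in(0,1)$ is the mean of $\dn^2$.

Now let $m_1=1-m\to0$. Then $Kh\to1$ and $Km_1\to0$. Also $0<\lambda_-=O(m_1)$ and $\lambda_+=1+O(m_1)$. For $\lambda<0$ we have $Q>0$ and $R<0$. Since $\Delta(0)=2$, Eq.~(\ref{disc}) gives
\be
\Delta(\lambda)=2\cosh\Big(\frac T2\int_\lambda^0\frac{Q\,d\lambda'}{\sqrt{-R}}\Big)>2\,.
\ee
So there is no negative $T$-periodic eigenvalue.

{\bf Counting the eigenvalues.} For $\lambda>\lambda_+$ write $\sqrt R=R_1\sqrt{\lambda-\lambda_+}$. Then $\Delta=2\cos\theta$ with
\be
\theta=\frac T2\int_{\lambda_+}^\lambda\frac{Q\,d\lambda'}{\sqrt R}=T\sqrt\lambda-J+o(1)\,,\qquad
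J=2K\int_{\lambda_+}^\infty\Big(1-\frac Q{R_1}\Big)\frac{d\lambda}{\sqrt{\lambda-\lambda_+}}\,,
\ee
where the $o(1)$ refers to $\lambda\to\infty$. In this limit $\Delta=2\cos(T\sqrt\lambda)+o(1)$, so $J\in2\pi\mathbb Z$. Uniformly for $\lambda\ge\lambda_+$,
\be
R_1=\lambda(\lambda-\tfrac34)+O(m_1\lambda)\,,\qquad Q=\lambda(\lambda-\tfrac34)-\tfrac34h(2\lambda-1)+O(m_1\lambda)\,.
\ee
Therefore, as $m\to1$,
\be
J\to\frac32\int_1^\infty\Big(\frac{4/3}{\lambda}+\frac{2/3}{\lambda-3/4}\Big)\frac{d\lambda}{\sqrt{\lambda-1}}=4\pi\,.
\ee
Hence $J=4\pi$ exactly for $m$ near $1$.

Fix such an $m$. For large $n$, Rouch\'e's theorem shows that $\Delta-2$ has $2n+1$ zeros, counted with multiplicity, in the disc $|\lambda|<[(2n+1)\pi/T]^2$. Among them are $0$, $\lambda_-$ and $\lambda_+$. There are also real zeros, each at least double, where $\theta=2\pi,4\pi,\dots,2(n-2)\pi$. These account for $2n-1$ zeros.

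Any nonreal zeros in the disc would thus be a conjugate pair of simple zeros. By (\ref{disc}), a simple zero of $\Delta-2$ is a root of $R$. But the nonreal roots of $R$ have $\Delta=-2$. So all $T$-periodic eigenvalues are real, and we have seen that none is negative. $\Box$

\section{Summary and Open Problems}

For an entire potential, every complex periodic solution is a translate of a brake orbit or of a loop. This explains the six $\phi^4$ solutions of \cite{ks} and completes their list. Each real polynomial model of degree $d\ge3$ has at most $N$ PT-invariant periodic families at a given energy, and exactly $N$ at large negative energy. The results of Secs.~2 and 3 also describe the travelling waves of mKdV and its polynomial generalizations, whose profiles obey (\ref{ode}).

The stability question has a negative answer. Unlike the hyperbolic kinks of \cite{ks2}, no nonconstant periodic solution of (\ref{ode}) is linearly stable under (\ref{kg}). Perturbations of period $2T$ always suffice to show this, and perturbations of period $T$ do not always suffice.

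Some questions are left open. Our proofs do not cover sine-Gordon-type lattices which are periodic only modulo $2\pi$, or stability under the mKdV flow. Which complex lattices of that type are stable? Is there an analogue of Theorem 4 for the coupled $\phi^4$ model? Can one characterize, for general $V$, the solutions which are linearly stable at their own period?

\end{document}
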